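\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem*{previousresult}{Theorem}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sl}{\mathbb{S}_\ell}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\title{Einstein Killing Scales for Normal Conformal Killing Tensors of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodwin, Gover and Leistner found an algebraic tractor equation which decides, on a conformally flat manifold, whether a conformal Killing tensor is the trace-free part of a Killing tensor for a given Einstein metric of nonzero scalar curvature. We prove that the equation is necessary and sufficient for normal solutions on every conformal manifold, in all ranks and signatures. We then treat Ricci-flat scales. The criterion remains valid in Riemannian signature and in the presence of a parallel tractor not orthogonal to the scale tractor, and it is valid locally on conformally flat manifolds. In Riemannian signature it therefore holds, globally, for every Einstein scale. For general Ricci-flat scales it is false: on an explicit metric of signature $(4,4)$ it is neither necessary nor sufficient, even locally.
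\end{abstract}
\maketitle

\section{Introduction}

A symmetric tensor $r$ of rank $\ell$ on a pseudo-Riemannian manifold defines a polynomial function on each tangent space. This function is conserved by the geodesic flow exactly when $r$ is a \emph{Killing tensor},
\[
\nabla_{(a_0}r_{a_1\cdots a_\ell)}=0 .
\]
The trace-free part $k$ of $r$ then satisfies the weaker equation $\nabla_{(a_0}k_{a_1\cdots a_\ell)_0}=0$. With conformal weight $2\ell$ this equation depends only on the conformal class, and its solutions are the \emph{conformal Killing tensors}.

Throughout, $(M,\boldsymbol c)$ is a connected conformal manifold of dimension $n\ge3$, and $\ell\ge 2$. A scale $\sigma$ determines the metric $g=\sigma^{-2}\boldsymbol g$ on the dense open set $M_\sigma=\{\sigma\ne0\}$. Following \cite{GKL,GGL}, we call $\sigma$ a \emph{Killing scale} for a conformal Killing tensor $k$ if $k$ is the trace-free part of a Killing tensor of $(M_\sigma,g)$. It is a \emph{local Killing scale} if this holds near each point of $M_\sigma$. For applications to superintegrable systems see \cite{GGK}.

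Both $\sigma$ and $k$ prolong to tractors. The scale tractor $I_A=D_A\sigma$ is parallel if and only if $g$ is Einstein, and it is then null if and only if $g$ is Ricci-flat. The BGG prolongation of $k$ is a trace-free tractor $K_{A_1B_1\cdots A_\ell B_\ell}$, and $k$ is \emph{normal} if $K$ is parallel. When $I$ and $K$ are both parallel, one expects the Killing scale property to be governed by the equation
\begin{equation}\label{Eqn:C}
I^{A_1}K_{A_1B_1[A_2B_2}I_{C_2]}\cdots{}_{[A_\ell B_\ell}I_{C_\ell]}=0,
\end{equation}
in which each triple $A_iB_iC_i$ with $i\geq 2$ is skewed. Gover, Kress and Leistner \cite{GKL} proved this for $\ell=2$, with $\boldsymbol c$ conformally flat and $I$ non-null. The strongest results known to us are those of Goodwin, Gover and Leistner.

\begin{previousresult}[{\cite[Theorems 4.6, 6.8 and 6.9]{GGL}}]
Let $I$ and $K$ be parallel.
\begin{enumerate}
\item For $\ell=2$, equation \eqref{Eqn:C} holds if and only if $\sigma$ is a local Killing scale. The word ``local'' can be dropped if some parallel tractor $\hat I$ has $\hat I^AI_A=1$.
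\item For any $\ell$, if $I$ is non-null, then \eqref{Eqn:C} implies that $\sigma$ is a Killing scale. The converse holds if $\boldsymbol c$ is conformally flat.
\end{enumerate}
\end{previousresult}

For $\ell\ge3$ this leaves open the converse on curved manifolds, and both directions for Ricci-flat scales. The obstacle to the converse is that a curved metric can have Killing tensors which do not come from parallel tractors, and one of these might have a normal trace-free part. Our first theorem removes the flatness hypothesis.

\begin{theoremA}[Theorem \ref{Thm:A}]\label{Int:A}
Let $(M,\boldsymbol c)$ be a conformal manifold of any signature, let $k$ be a normal conformal Killing tensor of any rank, and let $I$ be a non-null parallel scale tractor. The following are equivalent.
\begin{enumerate}
\item[(i)] On some nonempty open subset of $M_\sigma$, the tensor $k$ is the trace-free part of a Killing tensor of $g$.
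\item[(ii)] $\sigma$ is a Killing scale for $k$.
\item[(iii)] Equation \eqref{Eqn:C} holds.
\end{enumerate}
\end{theoremA}

The second theorem concerns null scale tractors.

\begin{theoremA}[Theorem \ref{Thm:B}]\label{Int:B}
Let $k$ be a normal conformal Killing tensor of any rank, and let $I$ be a null parallel scale tractor. Conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent if $\boldsymbol c$ is Riemannian, and also if some parallel tractor $\hat I$ has $\hat I^AI_A=1$. If $\boldsymbol c$ is conformally flat, then \eqref{Eqn:C} holds if and only if $\sigma$ is a local Killing scale.
\end{theoremA}

So in Riemannian signature \eqref{Eqn:C} characterises the Einstein Killing scales of a normal solution, with no further hypothesis. The Ricci-flat part of this statement is new even for $\ell=2$. It is natural to conjecture the same in every signature, at least locally, since that is true in rank two. We disprove this.

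\begin{theoremA}[Propositions \ref{Prp:Nec}, \ref{Prp:Suf} and \ref{Prp:Glob}]\label{Int:C}
There is a Ricci-flat metric $g$ of signature $(4,4)$ which admits
\begin{enumerate}
\item[(a)] in each rank $\ell\ge6$, a normal conformal Killing tensor which has $g$ as a Killing scale but violates \eqref{Eqn:C};
\item[(b)] a normal conformal Killing tensor of rank three which satisfies \eqref{Eqn:C}, but is not the trace-free part of a Killing tensor on any nonempty open set.
\end{enumerate}
Moreover, in each dimension $n\ge3$ there is a flat Lorentzian manifold with a conformal Killing tensor of rank two which satisfies \eqref{Eqn:C}, but for which the metric is not a Killing scale.
\end{theoremA}

The last example shows that ``Riemannian'' cannot be replaced by ``Lorentzian'' in Theorem \ref{Int:B}. We do not decide the \emph{local} question for general Ricci-flat scales of Lorentzian signature, or of other small index.

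Theorem \ref{Int:A} is proved on the metric cone over $g$, whose holonomy is that of the tractor connection \cite{Arm,Lei}. Cone holonomies are not classified in general signature \cite{ACL}, and we use a dichotomy instead. Either every holonomy invariant of two vectors is even, which forces \eqref{Eqn:C}, or there is a parallel distribution $N$ with $R(\cdot,N)N=0$. In the second case Killing tensors are polynomial along $N$, whereas a tensor violating \eqref{Eqn:C} involves the square root of a polynomial.

Section \ref{Sec:Tr} fixes notation and contains the multilinear algebra. The dichotomy is proved in Section \ref{Sec:Hol}. Sections \ref{Sec:NN} and \ref{Sec:RF} treat non-null and null scale tractors, and Section \ref{Sec:Ex} gives the examples.

\section{Tractors and Multilinear Algebra}\label{Sec:Tr}

\subsection{Tractors in an Einstein Scale}
We use the tractor calculus of \cite{BEG}, with the conventions of \cite[Section 2]{GGL}. Let $\mathcal T$ be the standard tractor bundle, with metric $\la\cdot,\cdot\ra$, and let $I\neq0$ be parallel. We work on one component of $M_\sigma$ at a time. There we may assume $\sigma>0$ and use $\sigma$ to trivialise densities. Put $\epsilon=|I|^2$, so that $\operatorname{Ric}=-(n-1)\epsilon g$. The projector $Z$ embeds $TM$ isometrically in $\mathcal T$ as the orthogonal complement of $X$ and $I$. We have $|X|^2=0$, $\la X,I\ra=1$ and
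\begin{equation}\label{Eqn:Conn}
\nabla_pX=Zp,\qquad \nabla_p(Zp')=Z\nabla_pp'-g(p,p')(I-\epsilon X).
\end{equation}

We regard symmetric tensors as functions on $TM$ that are polynomial in the velocity $p$. Let $H=g(p,p)$, and let $\dd$ be the derivative along the geodesic flow, so $(\dd f)(p)=(\nabla_pf)(p)$. Killing tensors form the kernel of $\dd$. Two tensors have the same trace-free part if and only if they agree modulo $H$. The trace-free part $k$ of $f$ is conformal Killing if and only if $\dd f=H\rho$ for some $\rho$, and then
\begin{equation}\label{Eqn:Range}
g\text{ is a Killing scale for }k\iff \rho=\dd q\text{ for some symmetric tensor }q .
\end{equation}
Indeed, the candidates for the Killing tensor are $f-Hq$.

For a vector space $V$, let $\Sl(V)$ be the space of covariant tensors whose Young diagram has two rows of length $\ell$, realised as skew in each pair $A_iB_i$. We abbreviate $K(a,b,\dots,a,b)$ to $K(a,b)$. This identifies $\Sl(V)$ with the $SL_2$-invariant polynomials on $V\times V$ of bidegree $(\ell,\ell)$. The \emph{top slot} of a section $K$ of $\Sl(\mathcal T)$ is the tensor $K(X,Zp)$.

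We need two facts from the BGG theory \cite[Theorems 2.4, 2.5 and Lemma 2.6]{GGL}. First, a parallel trace-free $K$ is the prolongation of its top slot, which is a normal conformal Killing tensor. In particular $K=0$ if its top slot vanishes on an open set. Second, on a conformally flat manifold every conformal Killing tensor is normal.

\subsection{Multilinear Algebra}
Let $V$ carry a non-degenerate symmetric bilinear form, and let $0\ne I\in V$. The wedge product of a form with $I$ vanishes if and only if the form vanishes on $I^\perp$. Hence \eqref{Eqn:C} says that
\begin{equation}\label{Eqn:C2}
K(I,u,a_2,b_2,\dots,a_\ell,b_\ell)=0\qquad\text{for all }u\in V\text{ and }a_i,b_i\in I^\perp .
\end{equation}
If $I$ and $K$ are parallel tractors, then this holds everywhere as soon as it holds at one point.

Given an orthogonal splitting $V=V'\oplus V''$, we write $a=a'+a''$. Part (a) of the next lemma, and the use of the reflection, come from \cite[Lemma 6.6 and Theorem 6.7]{GGL}.

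\begin{lemma}\label{Lem:Refl}
Let $K\in\Sl(V)$ be trace-free.
\begin{enumerate}
\item[(a)] If $I$ is non-null, then \eqref{Eqn:C} holds if and only if $K$ is invariant under the reflection in $I$.
\item[(b)] Let $I$ and $\hat I$ be null with $\la I,\hat I\ra=1$, and let $V'$ be their span. Let $K_0$ be the weight zero component of $K$ for the boosts $I\mapsto tI$, $\hat I\mapsto t^{-1}\hat I$. If \eqref{Eqn:C} holds, then $K_0$ is $O(V')$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
A trace-free tensor $L$ is \emph{harmonic}: it is killed by $\partial_a\cdot\partial_a$, $\partial_a\cdot\partial_b$ and $\partial_b\cdot\partial_b$. Each of these operators is the sum of a $V'$ part and a $V''$ part. So the part of $L$ of lowest degree in $(a',b')$ is harmonic in $(a',b')$ alone.

(a) Take $V'=\mathbb RI$. In \eqref{Eqn:C2} we may assume $u\in I^\perp$, and then the expression changes sign under the reflection. So invariance implies \eqref{Eqn:C2}. Conversely, suppose that the odd part $L$ of $K$ is nonzero. Harmonic polynomials on $V'\times V'$ have degree at most one, so $L$ has a nonzero term linear in $(a',b')$. This term is
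\[
\ell K(a',b'',a'',b'',\dots,a'',b'')+\ell K(a'',b',a'',b'',\dots,a'',b''),
\]
so \eqref{Eqn:C2} fails.

(b) Write $a'=a_+I+a_-\hat I$ and $b'=b_+I+b_-\hat I$. The harmonic operators on $V'\times V'$ are multiples of
\[
\partial_{a_+}\partial_{a_-},\qquad \partial_{b_+}\partial_{b_-},\qquad \partial_{a_+}\partial_{b_-}+\partial_{a_-}\partial_{b_+}.
\]
A boost-invariant polynomial killed by the first two is a combination of powers of $a_+b_-$ and powers of $a_-b_+$. The third operator then leaves only $1$ and $a_+b_--a_-b_+$.

Let $L$ be the part of $K_0$ that is odd under the exchange of $I$ and $\hat I$. If $L\ne0$, its lowest part is therefore $(a_+b_--a_-b_+)\,G(a'',b'')$ with $G\neq0$. Put $\Omega=\partial_{a_+}\partial_{b_-}-\partial_{a_-}\partial_{b_+}$. Then
\[
\Omega K=\ell(\ell+1)\,K(I,\hat I,a,b,\dots,a,b).
\]
This is linear in $K$, and for the tensors $(\alpha\wedge\beta)^{\otimes\ell}$, which span $\Sl(V)$, it is Cayley's identity for powers of a $2\times2$ determinant. At $a'=b'=0$ the left side equals $2G$ and the right side vanishes by \eqref{Eqn:C2}. Hence $L=0$. The boosts with $t\neq0$ and the exchange generate $O(V')$.
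\end{proof}

\begin{lemma}\label{Lem:Weyl}
There is an $O(V'')$-equivariant linear map $K\mapsto S$, from the $O(V')$-invariant elements of $\Sl(V)$ to $\Sl(V'')$, such that $K(a,b)-S(a'',b'')$ lies in the ideal generated by $|a|^2$, $\la a,b\ra$ and $|b|^2$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ and $\Gamma''$ be the Gram matrices of $(a',b')$ and $(a'',b'')$. By the first fundamental theorem for $O(V')$, we have $K=f(\Gamma',a'',b'')$ for a polynomial $f$. By complete reducibility, $f$ can be chosen to depend on $K$ linearly and $GL_2\times O(V'')$-equivariantly. Take $S=f(-\Gamma'',a'',b'')$, and note that $\Gamma'+\Gamma''$ is the Gram matrix of $(a,b)$.
\end{proof}

\section{Invariants of Ricci-Flat Holonomy Algebras}\label{Sec:Hol}

Let $W$ be a real or complex vector space with a non-degenerate symmetric bilinear form. Let $\mathcal R$ be a linear space of Ricci-flat algebraic curvature tensors on $W$. We assume that the endomorphisms $R(a,b)$, for $R\in\mathcal R$, span a Lie algebra $\g\subset\mathfrak{so}(W)$ which preserves $\mathcal R$. By the Ambrose--Singer theorem, the holonomy algebra of a Ricci-flat metric arises in this way, with $\mathcal R$ spanned by the parallel translates of the curvature.

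Call a $\g$-invariant subspace $N$ \emph{flat} if $R(a,\nu)\nu'=0$ for all $R\in\mathcal R$, $a\in W$ and $\nu,\nu'\in N$. A polynomial $f$ on $W\times W$ is \emph{even} if $f(-x,-y)=f(x,y)$.

\begin{proposition}\label{Prp:Dich}
If $W$ has no nonzero flat subspace, then every $\g$-invariant polynomial on $W\times W$ is even.
\end{proposition}

The proof uses two classical results.
\begin{itemize}
\item Let $G\subset SO(m)$ be compact, connected and irreducible, and suppose that its Lie algebra contains the values of a nonzero Ricci-flat curvature tensor. Then $G$ is transitive on the unit sphere \cite{Sim}. The transitive groups that remain irreducible on $\mathbb C^m$ are $SO(m)$ with $m\geq3$, $Sp(m/4)Sp(1)$, $G_2$, $Spin(7)$ and $Spin(9)$ \cite[7.13]{Bes}.
\item Let $\mathfrak h\subset\mathfrak{sl}(N)$ be complex and irreducible. Suppose that there is a nonzero symmetric bilinear map $B\colon N\times N\to N$ with $B(\nu,\cdot)\in\mathfrak h$ for all $\nu$. Then $\mathfrak h$ is $\mathfrak{sl}(N)$ or $\mathfrak{sp}(N)$. This is part of the classification of first prolongations by Cartan and Kobayashi--Nagano \cite{KN}.
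\end{itemize}

\begin{proof}
For any invariant subspace $N$, pair symmetry and the Bianchi identity give
\begin{equation}\label{Eqn:Bian}
R(N,N^\perp)=0,\qquad R(N^\perp,N^\perp)N=0,\qquad R(W,N)N^\perp\subset N .
\end{equation}
A minimal nonzero invariant subspace is either non-degenerate or totally null.

\emph{Step 1: reduction to the complex case.} Suppose that $W$ is real and that $W\otimes\mathbb C$ has a minimal invariant subspace $N$ which is flat. We show that $N+\bar N$ is flat; its real points then contradict the hypothesis. We may assume $N\cap\bar N=0$. Let $\nu\in N$ and $\nu'\in\bar N$. If $N\perp\bar N$, then $R(\nu,\nu')=0$, so $R(a,\nu)\nu'=R(a,\nu')\nu\in N\cap\bar N=0$. Otherwise $N$ and $\bar N$ are dually paired, by minimality. Then $R(a,\nu)$ kills $\bar N$ because it kills $N$. So we may assume that $W$ is complex.

\emph{Step 2: non-degenerate subspaces.} Suppose that a minimal invariant subspace $N$ is non-degenerate. By \eqref{Eqn:Bian}, $\g=\g'\oplus\g''$ with $\g'\subset\mathfrak{so}(N)$ and $\g''\subset\mathfrak{so}(N^\perp)$, and each summand satisfies our assumptions. The invariants of $\g$ are sums of products of invariants of $\g'$ and $\g''$. By induction on the dimension it suffices to treat $\g'$.

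This algebra is irreducible, hence semisimple, and its compact form preserves a Euclidean real form of $N$. The real or the imaginary part of some $R|_N$ is a nonzero Ricci-flat curvature tensor for the compact form. So the compact group is on the first list above. Each group on that list either contains $-1$ or, in the cases $SO(m)$ and $G_2$, is transitive on orthonormal pairs. Thus it carries any pair of vectors to its negative, and its invariants are even.

From now on all minimal invariant subspaces are totally null.

\emph{Step 3: the ideal attached to a null subspace.} Let $N$ be minimal, and let $\mathfrak a_N$ be the span of all $R(a,\nu)$ with $R\in\mathcal R$, $a\in W$ and $\nu\in N$. It is an ideal of $\g$, and $\mathfrak a_NN^\perp\subset N$ by \eqref{Eqn:Bian}.

Since $R(N,N)=0$, the expression $R(a,\nu)\nu'$ is symmetric in $\nu,\nu'\in N$. The map $c\mapsto R(a,c)\nu$ sends $W$ into $N$, so its trace on $N$ equals its trace on $W$, which is a Ricci component. Hence $R(a,\nu)|_N$ is trace-free. Since $N$ is not flat, $\dim N\ge2$, and the second classical result applies to the irreducible algebra $\g|_N\cap\mathfrak{sl}(N)$. This algebra is therefore $\mathfrak{sl}(N)$ or $\mathfrak{sp}(N)$. Being simple, it equals its nonzero ideal $\mathfrak a_N|_N$.

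The kernel of $\mathfrak a_N\to\mathfrak{gl}(N)$ acts trivially on $N$, $N^\perp/N$ and $W/N^\perp$, so it is the radical of $\mathfrak a_N$. Fix a Levi subalgebra $\mathfrak s$ of $\g$. Then $\mathfrak l_N=\mathfrak s\cap\mathfrak a_N$ is a Levi subalgebra of $\mathfrak a_N$. So it is a simple ideal of $\mathfrak s$, acting on $N$ as $\mathfrak{sl}(N)$ or $\mathfrak{sp}(N)$. The subspace $W_N=\mathfrak l_NW$ contains $N$ and is isomorphic to $N\oplus N^*$. Its orthogonal complement is the space of vectors killed by $\mathfrak l_N$.

Choose $N_1,\dots,N_m$ so that the $\mathfrak l_{N_i}$ list the distinct algebras $\mathfrak l_N$. For $i\neq j$, the algebra $\mathfrak l_{N_j}$ commutes with $\mathfrak l_{N_i}$. By Schur's lemma it acts trivially on $N_i$ and on $W/N_i^\perp$, hence on $W_{N_i}$. We obtain an orthogonal decomposition
\[
W=W_{N_1}\oplus\dots\oplus W_{N_m}\oplus F,
\]
where $F$ is killed by $\mathfrak l=\bigoplus\mathfrak l_{N_i}$. Every minimal invariant subspace lies in $F^\perp$. The common kernel of the ideals $\mathfrak a_{N_i}$ is invariant and lies in $F$, so it is zero.

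Every $\mathfrak l$-invariant polynomial on $F^\perp\times F^\perp$ is even. Indeed, $Sp(N)$ contains $-1$, and for $\dim N\ge3$ the $SL(N)$-invariants of two vectors and two covectors are generated by their pairings.

\emph{Step 4: moving a pair into $F^\perp$.} Choose $x,y\in F^\perp$ such that $\la x,\cdot\ra$ and $\la y,\cdot\ra$ are linearly independent on each $N_i$. We claim that
\begin{equation}\label{Eqn:Subm}
\g\cdot(x,y)+F^\perp\times F^\perp=W\times W .
\end{equation}
A vector orthogonal to the left side is a pair $(e,e')\in F\times F$ with
\[
\la Ae,x\ra+\la Ae',y\ra=0\qquad\text{for all }A\in\g .
\]
Fix $N=N_i$. As $F\subset N^\perp$, the pairs $(Ae,Ae')$ with $A\in\mathfrak a_N$ lie in $N\oplus N$. They form an $\mathfrak l_N$-submodule, because $\mathfrak l_N$ kills $e$ and $e'$. If this submodule were nonzero, it would contain $\{(c\nu,c'\nu):\nu\in N\}$ for some $(c,c')\ne0$. Then $cx+c'y\perp N$, contrary to the choice of $x$ and $y$. So every $\mathfrak a_{N_i}$ kills $e$ and $e'$, whence $e=e'=0$. This proves \eqref{Eqn:Subm}.

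The odd part of an invariant polynomial is invariant, and it vanishes on $F^\perp\times F^\perp$ by Step 3. By \eqref{Eqn:Subm} the orbits through $F^\perp\times F^\perp$ cover an open set. So the odd part is zero.
\end{proof}

\section{Non-Null Scale Tractors}\label{Sec:NN}

The other half of the dichotomy rests on the following lemma. For Killing tensors on product metrics, compare \cite{MN}.

\begin{lemma}\label{Lem:Poly}
Let $N$ be a parallel distribution on a pseudo-Riemannian manifold, with $R(\cdot,N)N=0$. Assume that $N$ is totally null, or is spanned by a parallel non-null vector field. Then, along any sufficiently short geodesic tangent to $N$, the components of a Killing tensor in a parallel frame are polynomials in the affine parameter.
\end{lemma}

\begin{proof}
We first find local coordinates $(v,z)$, with $N$ spanned by the $\partial_{v_i}$, such that
\begin{equation}\label{Eqn:Coord}
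\nabla_{\partial_{v_i}}\partial_{v_j}=0\quad\text{and all Christoffel symbols are polynomial in }v.
\end{equation}
In the non-null case, product coordinates will do. In the null case, Walker's theorem \cite{Wal} gives coordinates $v$ and $z=(u,y)$ in which the metric is
\[
2\,du^i dv_i+A_{\alpha\beta}\,dy^\alpha dy^\beta+2C_{i\alpha}\,du^idy^\alpha+B_{ij}\,du^idu^j,
\]
with $A$ and $C$ independent of $v$. The only nonzero derivatives of $\partial_{v_i}$ in coordinate directions are $\nabla_{\partial_{u^j}}\partial_{v_i}=\frac12(\partial_{v_i}B_{jk})\partial_{v_k}$. So
\[
R(\partial_{v_l},\partial_{u^j})\partial_{v_i}=\tfrac12(\partial_{v_l}\partial_{v_i}B_{jk})\,\partial_{v_k},
\]
and the hypothesis says that $B$ is affine in $v$. The determinant of the metric is independent of $v$, and \eqref{Eqn:Coord} follows.

Grade symmetric tensors by their degree in the velocities $\dot v$. Since $N$ is parallel and \eqref{Eqn:Coord} holds,
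\[
\dd=\dot v\cdot\partial_v+\delta_0+\delta_{-1},
\]
where $\delta_i$ has degree $i$ and coefficients polynomial in $v$. The components $r_j$ of a Killing tensor satisfy
\[
\dot v\cdot\partial_v\,r_j=-\delta_0r_{j+1}-\delta_{-1}r_{j+2}.
\]
Suppose, by downward induction, that the right side is polynomial in $v$. Then each $v$-derivative of $r_j$ of sufficiently high order is killed by $\dot v\cdot\partial_v$. For fixed $z$ and $\dot z$, such a derivative is a Killing tensor of rank $j$ on a flat space, and so is a polynomial of degree at most $j$ in $v$. Hence $r_j$ is polynomial in $v$.

The geodesics tangent to $N$ are straight lines in $v$, with $z$ fixed. Along them the $\partial_{v_i}$ are parallel, and the derivatives of the other coordinate fields are polynomial combinations of the $\partial_{v_i}$. So parallel frames have polynomial components, and the lemma follows.
\end{proof}

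\begin{theorem}\label{Thm:A}
If $K$ is parallel and $I$ is parallel and non-null, then conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem \ref{Int:A} are equivalent.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i).

That (iii) implies (ii) is \cite[Theorem 6.9]{GGL}; here is a short proof. Apply Lemmas \ref{Lem:Refl}(a) and \ref{Lem:Weyl} with $V'=\mathbb RI$. By equivariance we obtain a parallel section $S$ of $\Sl(I^\perp)$, which we extend to $\mathcal T$ by orthogonal projection. Then $r=S(X,Zp)$ agrees with $k$ modulo $H$. By \eqref{Eqn:Conn}, the derivative of $X\wedge Zp$ along a geodesic is $H\,I\wedge X$. As $I$ inserts trivially into $S$, the tensor $r$ is Killing.

Now assume (i), with Killing tensor $r$ on a contractible open set $U$. Write $K=K^++K^-$ for the even and odd parts under the reflection in $I$. Both are parallel and trace-free. By Lemma \ref{Lem:Refl}(a) we must show that $K^-=0$.

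Rescale $\sigma$ so that $\epsilon=\pm1$, and consider the Ricci-flat cone
\[
\hat U=\mathbb R_+\times U,\qquad \hat g=-\epsilon\,ds^2+s^2g .
\]
The map $\partial_s\mapsto X-\epsilon I$, $p\mapsto sZp$ identifies $T\hat U$ isometrically with the pullback of $I^\perp$. By \eqref{Eqn:Conn} it identifies the Levi-Civita connection with the tractor connection. The Euler field $\ee=s\partial_s$ satisfies
\[
\nabla\ee=\operatorname{id},\qquad s^2=-\epsilon|\ee|^2,\qquad sX=\ee+\epsilon sI .
\]
Let $W$ be a tangent space of $\hat U$ and let $\g$ be the holonomy algebra.

\emph{Case 1: $W$ has no nonzero flat subspace.} Expand $K^-(a,b)$ in powers of the components of $a$ and $b$ along $I$. Only odd total powers occur, and $K^-$ has even degree. So the coefficients are $\g$-invariant polynomials of odd degree on $W\times W$. They vanish by Proposition \ref{Prp:Dich}.

\emph{Case 2: $W$ has a nonzero flat subspace.} Take a minimal one, $N$. If it is non-degenerate, then \eqref{Eqn:Bian} and flatness show that $\g$ acts trivially on it, so it is a line. Thus $N$ extends to a parallel distribution as in Lemma \ref{Lem:Poly}.

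At each point of a dense open subset of $\hat U$ there is $\nu\in N$ with
\begin{equation}\label{Eqn:Disc}
\la\ee,\nu\ra^2\ne|\ee|^2|\nu|^2 .
\end{equation}
For null $N$, the alternative is that $\ee\perp N$ on an open set, and differentiating gives $N=0$. For a parallel non-null $\nu$, equality on an open set would give $\nu^\flat\otimes\nu^\flat=|\nu|^2\hat g$ after differentiating twice, which is also impossible.

Consider the geodesic through such a point with initial velocity $\nu$, and trivialise $T\hat U$ along it by parallel transport. Then $\ee(t)=\ee(0)+t\nu$. By \eqref{Eqn:Disc}, $s(t)^2$ is a polynomial of degree one or two with no repeated root. Hence $s(t)$ is not a rational function of $t$.

Let $\pi\colon\hat U\to U$ be the projection. Along a geodesic of $\hat g$ with velocity $p$, the vector $s^2\pi_*p$ is $g$-parallel along the projected curve and tangent to it. So $\hat r(p)=s^{2\ell}r(\pi_*p)$ is a Killing tensor of $\hat g$. Since $r$ has trace-free part $k=K(X,Z\,\cdot)$, we have
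\begin{equation}\label{Eqn:Sqrt}
\operatorname{trace-free}\bigl(\hat r|_{\ee^\perp}\bigr)(p)=K^+(\ee+\epsilon sI,p)+K^-(\ee+\epsilon sI,p),\qquad p\in\ee^\perp .
\end{equation}
Extend each term to all $p$ by orthogonal projection onto $\ee^\perp$. This projection, and the trace-free projection on $\ee^\perp$, are rational in $t$. So the left side of \eqref{Eqn:Sqrt} is rational in $t$, by Lemma \ref{Lem:Poly}.

On the right, $K^\pm$ and $I$ are constant. The first term is even in $s$, so it is rational in $t$. The second is odd in $s$, so it is $s(t)$ times a rational function. As $s(t)$ is not rational, the second term vanishes. At $t=0$ that term is $s^\ell$ times the top slot of $K^-$. So the top slot of $K^-$ vanishes on an open set, and $K^-=0$.
\end{proof}

The proof shows that, when the three conditions hold, the Killing tensor can be taken to be the top slot of a parallel section of $\Sl(I^\perp)$.

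\section{Ricci-Flat Scales}\label{Sec:RF}

In this section $I$ is null, so there is no reflection in $I$. We first settle the flat model, and then transfer the result by means of the affine holonomy.

\subsection{The Flat Model}
Fix $m\in M_\sigma$, and put $V=\mathcal T_m$ and $E=T_mM$. For $x,p\in E$ let
\[
X_x=X+Zx-\tfrac12|x|^2I,\qquad P_{x,p}=Zp-\la x,p\ra I,\qquad \kappa_K(x,p)=K(X_x,P_{x,p}).
\]
These formulas trivialise the tractor bundle of the flat space $E$ by parallel sections. Thus $K\mapsto\kappa_K$ is a bijection from the trace-free elements of $\Sl(V)$ to the conformal Killing tensors of $E$ of rank $\ell$. Isometries of $V$ fixing $I$ correspond to affine isometries of $E$, through their action on the vectors $X_x$. The operator $\dd$ of $E$ is $\dd_0=p\cdot\partial_x$.

\begin{proposition}\label{Prp:Flat}
A trace-free $K\in\Sl(V)$ satisfies \eqref{Eqn:C} if and only if $\kappa_K$ is the trace-free part of a Killing tensor of $E$.
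\end{proposition}

\begin{proof}
Suppose that $\kappa_K$ is such a trace-free part. By \cite[Proposition 6.5]{GGL}, $K$ is the trace-free part of some $S\in\Sl(V)$ into which $I$ inserts trivially. Choose non-null vectors $I_t\to I$ and linear maps $A_t\to\operatorname{id}$ with $A_tI_t=I$. Then $I_t$ inserts trivially into $A_t^*S$. So $A_t^*S$ and its trace-free part $K_t$ are invariant under the reflection in $I_t$. By Lemma \ref{Lem:Refl}(a), the pair $(I_t,K_t)$ satisfies \eqref{Eqn:C}. Passing to the limit, so does $(I,K)$.

Conversely, assume \eqref{Eqn:C} and write $\dd_0\kappa_K=|p|^2\rho$. The Saint-Venant operator $\mathcal W$ on symmetric tensors of rank $\ell-1$ has constant coefficients and is homogeneous of order $\ell-1$. On $E$ its kernel is the range of $\dd_0$ \cite[Theorem 2.2.2]{Sha}. By \eqref{Eqn:Range} it suffices to show that $\mathcal W\rho=0$. Translations of $E$ preserve \eqref{Eqn:C}, so it is enough to check this at $x=0$.

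The value $\mathcal W\rho(0)$ depends only on the part $\rho_0$ of $\rho$ of degree $\ell-1$ in $x$, which comes from the part of $\kappa_K$ of degree $\ell$ in $x$. Let $\beta_t$ be the boost of Lemma \ref{Lem:Refl}(b), with $\hat I=X$. Then $X_{tx}=t\beta_tX_x$ and $P_{tx,p}=\beta_tP_{x,p}$. So this part of $\kappa_K$ is $\kappa_{K_0}$. By Lemmas \ref{Lem:Refl}(b) and \ref{Lem:Weyl},
\[
\kappa_{K_0}(x,p)\equiv S(x,p)\mod |p|^2
\]
for some $S\in\Sl(E)$. As $S$ is $SL_2$-invariant, $\dd_0S=0$. Hence $\rho_0$ lies in the range of $\dd_0$, and $\mathcal W\rho(0)=0$.
\end{proof}

\subsection{Affine Holonomy}\label{Sec:Aff}
Let $U\subset M_\sigma$ be connected and open, with $m\in U$. Consider the bundle over $U$ whose fibre consists of the polynomials in two tangent vectors $(x,p)$, with the connection $\nabla_a-a\cdot\partial_x$. Its holonomy at $m$ acts through a group $\Gamma$ of affine isometries of $E$, the \emph{affine holonomy group}. By \eqref{Eqn:Conn} we have $\nabla_aX_x=a\cdot\partial_xX_x$. So $\Gamma$ is the tractor holonomy group of $U$, and $K\mapsto\kappa_K$ preserves connections.

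A $\Gamma$-invariant polynomial $f$ extends to a parallel section. Setting $x=0$ in this section gives a symmetric tensor field $\tilde f$ on $U$. The map $f\mapsto\tilde f$ is an algebra homomorphism, and
\begin{equation}\label{Eqn:Tilde}
\widetilde{\dd_0f}=\dd\tilde f,\qquad \widetilde{|p|^2}=H,\qquad \tilde\kappa_K=k .
\end{equation}
It is injective, since the value of $\tilde f$ on the radial parallel translate of $p$ to $\exp_m x$ is $f(x,p)$.

\begin{lemma}\label{Lem:Fix}
Let $K$ be parallel, and suppose that $\Gamma$ fixes a point $o\in E$. Then $k|_U$ is the trace-free part of a Killing tensor on $U$ if and only if \eqref{Eqn:C} holds.
\end{lemma}

\begin{proof}
Assume \eqref{Eqn:C}. The stabiliser of $o$ in the isometry group of $E$ acts completely reducibly on the finite-dimensional space of Killing tensors of $E$ of rank $\ell$. So the trace-free map has an equivariant right inverse on its image. By Proposition \ref{Prp:Flat}, there is thus a $\Gamma$-invariant Killing tensor $r$ of $E$ with trace-free part $\kappa_K$. By \eqref{Eqn:Tilde}, $\tilde r$ is a Killing tensor on $U$ with trace-free part $k$.

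For the converse, write $\dd_0\kappa_K=|p|^2\rho$. By \eqref{Eqn:Range}, we are given $q$ on $U$ with $\dd q=\tilde\rho$. The invariant polynomial $\la x-o,p\ra$ defines a vector field $\ee$ on $U$ with $\nabla\ee=\operatorname{id}$, and hence $R(\ee,\cdot)=0$. On symmetric tensor fields put
\[
\mathsf i=\ee\cdot\partial_p,\qquad \mathsf h=[\dd,\mathsf i]=p\cdot\partial_p-\nabla_\ee .
\]
Since $R(\ee,\cdot)=0$, we have $[\mathsf h,\dd]=2\dd$ and $[\mathsf h,\mathsf i]=-2\mathsf i$. So these operators span $\mathfrak{sl}_2$. They correspond under $f\mapsto\tilde f$ to $\dd_0$, $(x-o)\cdot\partial_p$ and their commutator, none of which raises the total degree. Hence $\tilde\rho$ generates a finite-dimensional module $\mathcal S$, consisting of tensors of the form $\tilde f$.

Let $\bar q$ be the class of $q$ modulo $\mathcal S$. Then $\dd\bar q=0$, and $\mathsf i^j\bar q=0$ for large $j$ because $\mathsf i$ lowers the rank. Therefore
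\[
0=\dd^j\mathsf i^j\bar q=j!\,\mathsf h(\mathsf h-1)\cdots(\mathsf h-j+1)\bar q .
\]
It follows that $\bar q$, and so also $q$, generates a finite-dimensional module. By complete reducibility this module has an equivariant projection onto $\mathcal S$. The image of $q$ is some $\tilde f$ with $\dd\tilde f=\tilde\rho$. Injectivity gives $\dd_0f=\rho$, and we may replace $f$ by its part of degree $\ell-2$ in $p$. Now \eqref{Eqn:C} follows from \eqref{Eqn:Range} and Proposition \ref{Prp:Flat}.
\end{proof}

\begin{theorem}\label{Thm:B}
Let $K$ be parallel and let $I$ be parallel and null. Conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem \ref{Int:A} are equivalent if $\boldsymbol c$ is Riemannian, or if there is a parallel $\hat I$ with $\la\hat I,I\ra=1$. If $\boldsymbol c$ is conformally flat, then {\rm(iii)} holds if and only if $\sigma$ is a local Killing scale.
\end{theorem}

\begin{proof}
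In the conformally flat case, apply Lemma \ref{Lem:Fix} to simply connected sets $U$, for which $\Gamma$ is trivial. In the other two cases it suffices to prove the conclusion of Lemma \ref{Lem:Fix} for every connected open $U\subset M_\sigma$.

If $\hat I$ exists, subtract a multiple of $I$ to make it null. Then $\hat I=X_o$ at $m$ for a unique $o\in E$, and $\Gamma$ fixes $o$. So Lemma \ref{Lem:Fix} applies.

Now let $E$ be Euclidean, and let $G\supset\Gamma$ be the group of all isometries of $E$ that fix $\kappa_K$. It is a real algebraic group, so its translations form a linear subspace $T$. The image of $G$ in $O(n)$ is a semialgebraic subgroup, hence closed. Thus $G/T$ is compact. If $T=0$, then $G$ fixes a point and Lemma \ref{Lem:Fix} applies again.

Suppose that $T\neq0$. We show that both conditions hold. Take orthonormal coordinates with $\partial_{x_1}\in T$. Divide $\kappa_K$ by $|p|^2$, as a polynomial in $p_1$, and let $r$ be the remainder. Then $r$ is $T$-invariant and has degree at most one in $p_1$. Since $\partial_{x_1}r=0$, the polynomial $\dd_0r$ also has degree at most one in $p_1$. It is divisible by $|p|^2$, so it is zero. Thus $r$ is a Killing tensor of $E$ with trace-free part $\kappa_K$, and \eqref{Eqn:C} holds by Proposition \ref{Prp:Flat}. Averaging $r$ over $G/T$ makes it $\Gamma$-invariant without changing its trace-free part. Then $\tilde r$ is the required Killing tensor on $U$.
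\end{proof}

\section{Ricci-Flat Examples}\label{Sec:Ex}

\subsection{Failure of the Local Criterion}
On the half-space $w_1>0$ in $\mathbb R^8$, put $\theta=w_1\,dw_2-w_2\,dw_1$ and
\begin{equation}\label{Eqn:Metric}
g=2\sum_{i=1}^2(du_i\,dv_i+dw_i\,dz_i)+\frac{u_1^3+u_2^3}{w_1^3}\,\theta^2 .
\end{equation}
This is a Riemann extension in the sense of Patterson and Walker \cite{PW}. It has the form $2\,dx^ady_a+F_{ab}(x)\,dx^adx^b$, with $x=(u,w)$. For any such metric the forms $dx^a$ are parallel, null and mutually orthogonal. The only curvature components are
\[
R_{abcd}=\tfrac12\bigl(\partial_b\partial_cF_{ad}+\partial_a\partial_dF_{bc}-\partial_a\partial_cF_{bd}-\partial_b\partial_dF_{ac}\bigr),
\]
so the metric is Ricci-flat. In our case $\theta^2/w_1^3$ is the Hessian of $w_2^2/(2w_1)$. So only the components of type $uwuw$ survive, and
\begin{equation}\label{Eqn:Curv}
R=c\,w_1^{-3}\sum_{i=1}^2u_i\,(du_i\wedge\theta)\otimes(du_i\wedge\theta)
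\end{equation}
for a constant $c\neq0$.

The vector field $\xi=2\sum_i(w_i\partial_{w_i}+v_i\partial_{v_i})$ satisfies $\mathcal L_\xi g=2g$, that is, $\dd\xi^\flat=H$. By \eqref{Eqn:Curv} it inserts trivially into $R$. Since $\xi$ is a homothety, it follows that $\nabla\xi$ is parallel.

Fix a point $m$ and use the notation of Section \ref{Sec:Aff}. As $du_i$, $dw_i$ and $\nabla\xi$ are parallel, the first order Taylor polynomials of $u_i$, $w_i$ and $\xi^\flat$ at $m$ are $\Gamma$-invariant, and $f\mapsto\tilde f$ recovers the original objects. We use the same letters for these Taylor polynomials. On $E$, then, the $u_i$ and $w_i$ are affine functions with independent differentials, and $\dd_0\xi^\flat=|p|^2$.

Let $f$ be a polynomial in $u_i$, $w_i$, $\dot u_i$, $\dot w_i$ and $\xi^\flat$, homogeneous in the velocity, with $\dd_0f$ divisible by $|p|^2$. Its trace-free part on $E$ is $\kappa_K$ for a $\Gamma$-invariant $K$. So its trace-free part on $M$ is a normal conformal Killing tensor. By Proposition \ref{Prp:Flat}, that tensor satisfies \eqref{Eqn:C} if and only if $\dd_0f/|p|^2$ lies in the range of $\dd_0$.

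For functions $a$ and $b$, write $[a,b]=a\dot b-b\dot a$. Thus $\theta=[w_1,w_2]$, and we set
\[
\lambda=[u_1,u_2],\qquad \alpha=[w_1,u_2],\qquad \gamma=[u_1,w_1].
\]
All four are Killing tensors of rank one, and
\begin{equation}\label{Eqn:Pl}
\alpha u_1+\gamma u_2=\lambda w_1 .
\end{equation}

\begin{proposition}\label{Prp:Nec}
Let $\ell\ge6$. The trace-free part of $\xi^\flat\lambda^{\ell-3}\theta^2$ is a normal conformal Killing tensor which has \eqref{Eqn:Metric} as a Killing scale, but does not satisfy \eqref{Eqn:C}.
\end{proposition}

\begin{proof}
Here $\rho=\lambda^{\ell-3}\theta^2$, both on $M$ and on $E$. The geodesic equations of \eqref{Eqn:Metric} include $\ddot u_i=0$ and $\ddot v_i=\frac32u_i^2w_1^{-3}\theta^2$. Hence $\dd[u_j,v_i]=\frac32u_ju_i^2w_1^{-3}\theta^2$. Put
\[
q=\tfrac23\bigl(\alpha^3[u_1,v_1]+3\alpha^2\gamma\,[u_2,v_1]+3\alpha\gamma^2[u_1,v_2]+\gamma^3[u_2,v_2]\bigr).
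\]
By \eqref{Eqn:Pl},
\[
\dd q=(\alpha u_1+\gamma u_2)^3w_1^{-3}\theta^2=\lambda^3\theta^2 .
\]
So $\rho=\dd(\lambda^{\ell-6}q)$, and $g$ is a Killing scale.

In $E$, choose an affine plane with coordinates $s_1,s_2$ on which $u_i=w_i=s_i$. On this plane $\rho$ restricts to $(s_1\dot s_2-s_2\dot s_1)^{\ell-1}$. This is a nonzero invariant of the $\mathfrak{sl}_2$ generated by $\dot s\cdot\partial_s$ and $s\cdot\partial_{\dot s}$, acting on the finite-dimensional space of polynomials of degree $2\ell-2$. So it is not in the image of $\dot s\cdot\partial_s$ on that space. Taking homogeneous Taylor components, we see that $\rho$ is not in the range of $\dd_0$. Hence \eqref{Eqn:C} fails.
\end{proof}

\begin{proposition}\label{Prp:Suf}
The trace-free part of $\dot w_1(\xi^\flat)^2$ is a normal conformal Killing tensor which satisfies \eqref{Eqn:C}. It is not the trace-free part of a Killing tensor of \eqref{Eqn:Metric} on any nonempty open set.
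\end{proposition}

\begin{proof}
Both on $M$ and on $E$ we have
\[
\rho=2\dot w_1\xi^\flat=2\,\dd(w_1\xi^\flat)-2w_1H .
\]
So $\rho$ is in the range of $\dd$ if and only if there is a vector field $\zeta$ with $\mathcal L_\zeta g=2w_1g$. On $E$ we may take $\zeta=w_1x-\frac12|x|^2\operatorname{grad}w_1$. Hence \eqref{Eqn:C} holds.

Suppose that $\zeta$ exists on an open subset of $M$, and put $\eta=[\xi,\zeta]$. Since $\xi(w_1)=2w_1$, we have $\mathcal L_\eta g=2\phi g$ with $\phi=2w_1$. The curvature, regarded as a tensor of type $(1,3)$, equals the Weyl tensor and is therefore preserved by $\zeta$. As $\xi$ inserts trivially into it, so does $\eta$. By \eqref{Eqn:Curv} this gives $\eta(u_1)=0$. Now take the Lie derivative of the equation $\nabla du_1=0$ along the conformal Killing field $\eta$:
\[
0=\nabla d(\eta(u_1))-d\phi\otimes du_1-du_1\otimes d\phi+g(d\phi,du_1)\,g=-2(dw_1\otimes du_1+du_1\otimes dw_1).
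\]
This is a contradiction.
\end{proof}

Both proofs are unchanged if we take the product of \eqref{Eqn:Metric} with a flat space and add the Euler field of that space to $\xi$. So the local criterion fails in every signature with at least four positive and four negative directions. By \cite[Theorem 4.6]{GGL}, the rank in Proposition \ref{Prp:Suf} is the smallest possible.

\subsection{Failure of the Global Criterion}
Let $n\ge3$. On $(\mathbb R/\mathbb Z)\times\mathbb R^{n-1}$, with coordinates $t\in\mathbb R/\mathbb Z$, $s,z\in\mathbb R$ and $y\in\mathbb R^{n-3}$, consider the flat Lorentzian metric
\[
g=2\,dt\,ds+2z\,dt^2+dz^2+|dy|^2 .
\]
Put $\mu=\dot s+2z\dot t$ and
\[
f=\dot t\,(z\dot z+y\cdot\dot y)+\tfrac32s\,\dot t^{\,2}+\tfrac12\mu\dot z .
\]

\begin{proposition}\label{Prp:Glob}
The trace-free part of $f$ is a conformal Killing tensor of rank two satisfying \eqref{Eqn:C}, and $g$ is not a Killing scale for it.
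\end{proposition}

\begin{proof}
Along geodesics $\dot t$, $\mu$ and $\dot y$ are constant, and $\ddot z=\dot t^{\,2}$. Therefore
\[
\dd f=\dot t\,\bigl(2\mu\dot t-2z\dot t^{\,2}+\dot z^2+|\dot y|^2\bigr)=\dot t\,H .
\]
So $\rho=dt$, which is closed but not exact. By \eqref{Eqn:Range}, $g$ is a local Killing scale but not a Killing scale. Equation \eqref{Eqn:C} holds by Theorem \ref{Thm:B}.
\end{proof}

\end{document}
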